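\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pa}{\,\Vert\,}

\title{Trees from trees: Sampling consistent Markov processes on phylogenies}
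\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markov processes on the compact space of rooted trees with leaves labelled by $\N$, under the assumption that every finite sample of leaves spans a subtree that is itself Markovian, with rates that do not depend on the labels. We characterize these processes, both for binary trees and for trees with arbitrary degrees. They superpose three kinds of events. A single leaf is moved to the root. A single multifurcation is resolved, according to a Kingman coefficient, an erosion coefficient and a measure on exchangeable trees. Or the whole tree is rebuilt from a paintbox, in which a class of leaves may keep its former subtree or be turned into a comb following a random planar drawing of that subtree. The main step is a de Finetti theorem for random transformations of trees. As an application, we show that the only sampling consistent dynamics on unrooted binary trees consists in redrawing the entire tree, independently of its past, at the times of a Poisson process.
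\end{abstract}

\section{Introduction}\label{sec:intro}

A phylogeny is usually observed through a sample: some species or some individuals are sequenced, and one reconstructs the subtree that they span \cite{SS}. It is therefore natural to ask that a model of random trees be exchangeable, and that deleting a leaf from the model with $n$ leaves give the model with $n-1$ leaves. The random trees with these properties are well understood. They are obtained by sampling points from a weighted real tree, as shown by Forman, Haulk and Pitman \cite{FHP} (see also \cite{EGW} for binary trees).

Trees also change. The gene tree varies along a chromosome, and inference algorithms explore tree space by local rearrangements. A basic model is the chain of Aldous \cite{Al00}, which removes a leaf and reinserts it on a random edge. In such models the evolution of a sample depends on the leaves that were not sampled. Forman, Pal, Rizzolo and Winkel \cite{FPRW} recover Markovian projections of the Aldous chain by decorating the subtrees with masses and using intertwining. This raises the question of finding \emph{all} the dynamics on trees under which samples evolve autonomously.

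For several other structures the answer is a L\'evy--It\^o decomposition. This is the case for coalescents \cite{Pit,Sag,Sch}, fragmentations \cite{Ber}, their nested versions \cite{BDLS,Duc}, colourings with finitely many colours \cite{Cr14,GKNP} and graphs \cite{Cr17}. Jacka and Warren \cite{JW} treat linear orders in discrete time. The general theory is due to Crane and Towsner \cite{CT}, who construct exchangeable Feller processes on a wide range of combinatorial spaces by iterating random maps. Their explicit decomposition of the jump measure requires disjoint $n$-amalgamation for all $n$. Trees do not have this property, since the shapes of the four triples of a set of four leaves cannot be chosen freely. A theorem of Tsankov \cite{Ts} reduces $\sigma$-finite invariant measures of oligomorphic groups to invariant probability measures of open subgroups, but leaves these to be determined. To our knowledge, the classification has remained open for trees, even in discrete time and in the binary case.

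We solve this problem for rooted trees, binary or not, and for unrooted binary trees. The next display shows three moves that occur in the classification and one that does not.
\begin{align}
(((1,2),3),(4,5,6))\ &\rightarrow\ (1,((2,3),(4,5,6))) \tag{A}\\
&\rightarrow\ (((1,2),3),((4,5),6)) \tag{B}\\
&\rightarrow\ ((1,4),((2,3),(5,6))) \tag{C}\\
&\not\rightarrow\ ((1,2),((3,4),5,6)) \tag{D}
\end{align}
In (A), leaf $1$ is moved to the root. In (B), a multifurcation is resolved. In (C), all leaves are coloured at random, the colours are separated at the root, and each colour keeps its former subtree. In (D), leaf $3$ is regrafted next to leaf $4$. This last move cannot have a clock of its own: it is visible in samples that do not contain leaf $4$, and infinitely many leaves could play the role of leaf $4$.

Our method is adapted from the classification of simple nested coalescents by Blancas, Duchamps, Lambert and Siri-J\'egousse \cite{BDLS}. They use invariance under injections to encode the dynamics by the jumps out of one universal state. They then apply a de Finetti theorem with two levels beyond a finite window, and show that the events confined to a window are of Kingman type. Here the universal state is a tree, the window is one of its branches, and the two levels are the nodes and their children. The new difficulty is that a random transformation of this tree can remember its input. Most of our work consists in showing that it can do so in only two ways. The use of an infinite reference set to define latent variables is classical in exchangeability (see \cite{Au,Kal}, and \cite{FHP} for trees), and our independence lemma is an elementary case of a principle found in \cite{JT}.

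\paragraph{Organization of the article.}
Section \ref{sec:statement} describes the elementary moves, gives examples and sets the notation. Section \ref{sec:ctp} defines the processes and states the classification, in discrete time (Theorem \ref{thm:kernel}) and in continuous time (Theorem \ref{thm:main}). The proofs occupy Sections \ref{sec:proof1} and \ref{sec:proof2}, and the processes are constructed in Section \ref{sec:poisson}. Unrooted trees are treated in Section \ref{sec:unrooted}.

\section{Statement of results and notation}\label{sec:statement}

\subsection{Statement of results and examples}

A \emph{tree} on a finite set $A$ is a family of subsets of $A$, called \emph{clades}, which contains $A$ and the singletons and is \emph{laminar}: two clades are nested or disjoint. A clade with at least two elements is a \emph{node}, and its \emph{children} are its maximal proper subclades. A tree is a \emph{star} if it has no node other than $A$. We treat two state spaces at once, indexed by $b\in\{2,\infty\}$. For $b=2$ every node has two children, and for $b=\infty$ there is no restriction. We write $[n]=\{1,\dots,n\}$ and $[\infty]=\N$.

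We start with the move (A). For $x\in A$, let $e_xt$ be the tree in which $A\setminus\{x\}$ is a clade carrying the subtree of $t$ that it spans. Set
\[
\tE(t,t'):=\#\{x\in A:\ e_xt=t'\},\qquad t'\neq t .
\]
As for fragmentations \cite{Ber}, we call this move \emph{erosion}.

Next comes the move (B), which only exists for $b=\infty$. Let $v$ be a node of $t$ with children $v_1,\dots,v_k$, and let $\tau$ be a tree on $[k]$. The \emph{resolution} $t_{v,\tau}$ is obtained by adding to $t$ the clades $\bigcup_{i\in J}v_i$, $J\in\tau$. Given an exchangeable measure $\kappa$ on trees on $\N$, set
\[
\tL_\kappa(t,t'):=\sum_{v\text{ node of }t}\kappa\big(\tau:\ t_{v,\tau_{|k(v)}}=t'\big),\qquad t'\neq t,
\]
where $k(v)$ is the number of children of $v$. The measures that we shall meet are
\begin{equation}\label{eq:kappa}
\kappa=a\sum_{i<j}\delta_{\gamma_{ij}}+d\sum_{i}\delta_{\eta_i}+\int_{\cE_0}\nu_0(d\pi)\,\pi .
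\end{equation}
Here $\gamma_{ij}$ is the star on $\N$ with the extra clade $\{i,j\}$, and $\eta_i$ is the star with the extra clade $\N\setminus\{i\}$. The set $\cE_0$ consists of the exchangeable laws on trees on $\N$ under which disjoint sets of leaves span independent subtrees. These are the laws represented by weighted real trees in \cite{FHP}.

Finally we describe the global moves, of which (C) is the simplest. A \emph{paintbox} consists of the following data, where relations between subsets of $[0,1]$ are understood up to Lebesgue null sets.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item A countable laminar family $\cH$ of Borel subsets of $[0,1]$, containing $\emptyset$.
\item At most countably many disjoint sets $C_i$ of positive measure $s_i$, called \emph{classes}. Each is declared to be a \emph{copy class} or a \emph{comb class} and has a \emph{base} $B_i$ disjoint from $C_i$, with $B_i=\emptyset$ for a copy class. The sets $B_i$ and $B_i\cup C_i$ belong to $\cH$, and every member of $\cH$ that meets $C_i$ contains $B_i\cup C_i$.
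\item The law $\lambda$ of a family $Y=(Y^i)_i$, where $Y^i$ is a tree on $[b]$ for a copy class and a linear order on $[b]$ for a comb class. This law is invariant when the same permutation of $[b]$ is applied to all the $Y^i$.
\end{enumerate}
A paintbox transforms a tree $t$ on $A$ as follows. Give each leaf $x$ a uniform mark $U_x\in[0,1]$ and each node $v$ a variable $Y_v$ with law $\lambda$, all independent. After numbering the children of $v$, view $Y_v^i$ as a tree or an order on these children. For $S\subset[0,1]$, write $A(S)=\{x\in A: U_x\in S\}$. Besides $A$ and the singletons, the clades of the output are the nonempty sets among
\begin{itemize}
\item the sets $A(S)$, for $S\in\cH$;
\item for each copy class, the traces on $A(C_i)$ of the clades of $t$, after each node $v$ has been resolved according to $Y^i_v$;
\item for each comb class, the sets $A(B_i)\cup I$, where $I$ is an initial segment of $A(C_i)$ for the following order: $x\prec y$ if, at the smallest node $v$ containing $x$ and $y$, the child containing $x$ precedes the child containing $y$ in $Y_v^i$.
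\end{itemize}
Let $F(t,t')$ be the probability that the output is $t'$. We call $F$ a \emph{paintbox kernel}, and write $\cE$ for the set of these kernels. When $b=2$, we only keep those whose output is binary.

Our main result is that the jump rates of any sampling consistent process are
\begin{equation}\label{eq:rates}
q(t,t')=c\,\tE(t,t')+\tL_\kappa(t,t')+\int_{\cE}\nu(dF)\,F(t,t'),\qquad t'\ne t,
\end{equation}
for a constant $c\geq0$, a measure $\kappa$ of the form \eqref{eq:kappa} and a $\sigma$-finite measure $\nu$. The term $\tL_\kappa$ is absent when $b=2$.

Here are some examples. A paintbox with no class forgets its input. Two copy classes of masses $s$ and $1-s$, with $\cH=\{\emptyset,C_1,C_2\}$ and with stars for $Y^1$ and $Y^2$, give the move (C). It is the analog for trees of an inverse riffle shuffle. A single copy class of mass one resolves all multifurcations at the same time, independently and with the same law $\lambda$. This law-valued parameter plays the role of the random law of gene frequencies in \cite{BDLS}. A single comb class of mass one draws the tree in the plane at random, reads the leaves from left to right, and returns the comb with the leaves in this order. When there are several classes, their variables $Y^i_v$ at a given node may be dependent.

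\subsection{Notation}

For distinct leaves $x,y,z$, we write $xy|z$ if some clade contains $x$ and $y$ but not $z$. The \emph{shape} of the triple is one of $xy|z$, $xz|y$, $yz|x$, or else the triple is \emph{unresolved}. A finite tree is determined by the shapes of its triples. A tree on a countable set $A$ is a ternary relation whose restriction to every finite subset is a tree. A set $K$ is then a \emph{clade} if $xy|z$ for all distinct $x,y\in K$ and all $z\notin K$. The clades form a laminar family, which is closed under intersections and increasing unions. For $x\neq y$, the sets
\[
D(x,y):=A\setminus\{z:\ xy|z\}\qquad\text{and}\qquad H(x,y):=\{x\}\cup\{z:\ xz|y\}
\]
are clades. We call $D(x,y)$ a \emph{node} and $H(x,y)$ a \emph{branch}; the latter is the child of $D(x,y)$ that contains $x$.

Let $\T_A$ be the compact space of trees on $A$, for the given value of $b$, and let $\T_n=\T_{[n]}$. Restrictions are denoted by $t_{|A}$ and $t_{|n}$. For an injection $\sigma:B\to A$, the tree $\sigma^*t\in\T_B$ satisfies $xy|z$ if and only if $t$ satisfies $\sigma(x)\sigma(y)|\sigma(z)$.

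A \emph{consistent kernel} is a family of stochastic matrices $F(t,t')$, $t,t'\in\T_A$, for finite sets $A$, such that
\begin{equation}\label{eq:cons}
F(\sigma^*t,t'')=\sum_{t':\,\sigma^*t'=t''}F(t,t')
\end{equation}
for every injection $\sigma:B\to A$, $t\in \T_A$ and $t''\in\T_B$. These kernels form a compact metrizable space for entrywise convergence, and $\id$ denotes the identity kernel. A family of finite rates $q(t,t')\geq0$, $t'\neq t$, is \emph{consistent} if it satisfies \eqref{eq:cons} whenever $t''\neq\sigma^*t$. A consistent kernel is \emph{dissociated} if, whenever $A_1,\dots,A_k$ are disjoint clades of $t$, the restrictions to $A_1,\dots,A_k$ of a tree with law $F(t,\cdot)$ are independent.

Our universal state is the standard homogeneous tree (see \cite{AN} for trees as ternary relations). Let $M$ be the countable set of functions $\Q\to[b]$ that equal $1$ outside a finite set. Let $\delta(x,y)$ be the smallest rational at which $x$ and $y$ differ, and set $xy|z$ when $\delta(x,y)>\delta(x,z)$. Since $\Q$ is dense and unbounded, every extension of a finite subtree by one leaf is realized in $M$. Hence every countable tree embeds in $M$ and, by back and forth, every isomorphism between finite subtrees of $M$ extends to an automorphism. Each branch $H$ of $M$ is isomorphic to $M$. We regard $\Aut(H)$ as a subgroup of $\Aut(M)$, acting trivially outside $H$.

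\section{Consistent tree processes}\label{sec:ctp}

Following \cite{BDLS}, we express exchangeability and sampling consistency through a single invariance property.

\begin{definition}\label{def:ctp}
A time-homogeneous c\`adl\`ag Markov process $(T(u),\,u\geq0)$ on $\T_\N$ is a \emph{consistent tree process} if, for every injection $\sigma:\N\to\N$, every $t\in \T_\N$ and every $u\geq0$, the law of $\sigma^*T(u)$ under $\P_t$ is that of $T(u)$ under $\P_{\sigma^*t}$.
\end{definition}

\begin{lemma}[Projective Markov property]\label{lem:proj}
A process is a consistent tree process if and only if its restrictions to $[n]$, $n\geq 1$, are Markov chains whose rates form a consistent family. In that case, its transition probabilities over any time $h$ define a consistent kernel $P_h$.
\end{lemma}

\begin{proof}
Let $t$ and $\bar t$ agree on $[n]$. Embed both in $M$. By homogeneity the two embeddings can be chosen to agree on $[n]$, and we can label $M$ by $\N$ so that both fix $[n]$. By Definition \ref{def:ctp}, the law of $T(u)_{|n}$ is the same under $\P_t$, $\P_M$ and $\P_{\bar t}$. So $T_{|n}$ is a right-continuous Markov chain. Every injection $[m]\to[n]$ extends to an injection of $\N$, which gives \eqref{eq:cons} for $P_h$ and then for the rates. Conversely, consistency of the rates says that the image of $T_{|n}$ under an injection $[m]\to[n]$ is a Markov chain with the rates of $T_{|m}$. This gives Definition \ref{def:ctp}.
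\end{proof}

These are exactly the exchangeable Feller processes on $\T_\N$. Indeed, the lemma implies the Feller property. Conversely, an injection is a pointwise limit of permutations, so a Feller semigroup that commutes with permutations commutes with injections.

\begin{proposition}\label{prop:paint}
The output of a paintbox is a tree, and every paintbox kernel is consistent and dissociated.
\end{proposition}

\begin{proof}
By \textbf{(P2)}, a member of $\cH$ contains $B_i\cup C_i$, is contained in $B_i$, or is disjoint from $B_i\cup C_i$. For $i\neq j$, either $B_i\cup C_i$ and $B_j\cup C_j$ are disjoint, or one of them is contained in the base of the other. Hence the listed sets form a laminar family.

The output restricted to $B\subset A$ is obtained by applying the same rule to $t_{|B}$. It uses only the marks of the leaves in $B$ and the variables $Y_v$ at the nodes of $t_{|B}$, restricted to the children that meet $B$. Since $\lambda$ is exchangeable, $F$ is consistent. Disjoint clades use disjoint sets of leaves and nodes, so $F$ is dissociated.
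\end{proof}

Our first theorem describes the consistent Markov chains in discrete time.

\begin{theorem}\label{thm:kernel}
The set $\cE$ of paintbox kernels coincides with the set of dissociated consistent kernels, and in particular is compact. Every consistent kernel can be written $\int_\cE\varrho(dF)\,F$ for a unique probability measure $\varrho$ on $\cE$.
\end{theorem}

To measure the size of a jump, we use the continuous affine function
\[
p(F):=\sum_{t\in\T_3}\big(1-F(t,t)\big).
\]
We can now state the result in continuous time.

\begin{theorem}\label{thm:main}
Let $b=\infty$. For every consistent tree process, there exist three constants $a,c,d\geq0$ and two measures,
\begin{itemize}
\item $\nu$ on $\cE\setminus\{\id\}$,
\item $\nu_0$ on $\cE_0$, which does not charge the law of the star,
\end{itemize}
such that
\begin{equation}\label{eq:int}
\int\nu(dF)\,p(F)<\infty,\qquad\int\nu_0(d\pi)\,\pi(\tau_{|3}\text{ is resolved})<\infty,
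\end{equation}
and such that the jump rates are given by \eqref{eq:rates} and \eqref{eq:kappa}. This defines a bijection between the semigroups of consistent tree processes and the parameters $(a,c,d,\nu_0,\nu)$ satisfying \eqref{eq:int}.

For $b=2$, the same holds with the parameters $(c,\nu)$ alone and with $\kappa=0$.
\end{theorem}

\begin{remark}
Different paintboxes may define the same kernel, which is why $\nu$ is a measure on kernels. Lemma \ref{lem:small} expresses the order of $p(F)$ in terms of any paintbox for $F$. Existence and uniqueness of the parameters are proved in Section \ref{sec:proof2}, and Section \ref{sec:poisson} shows that all of them occur.
\end{remark}

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:proof1}

Fix a consistent kernel $P$. By Kolmogorov's theorem, there is a random tree $T'$ on the set $M$ whose restriction to each finite $A\subset M$ has law $P(M_{|A},\cdot)$. Its law is invariant under $\Aut(M)$. In this section, $xy|z$, $D$ and $H$ refer to the input $M$, whereas $xy\pa z$, $D'$ and $H'$ refer to the output $T'$.

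Fix a branch $W$ of $M$, and use its complement $O=M\setminus W$ as a reference set. Let $\cI$ be the $\sigma$-field of events that are a.s.\ invariant under each element of $\Aut(W)$. We will show that, given $\cI$, the tree $T'_{|W}$ is produced by a paintbox.

\begin{lemma}\label{lem:indep}
Let $H\subset W$ be a branch and let $e$ be a finite tuple of leaves of $H$. Let $X$ and $Z$ be bounded functions of $T'$. Assume that $X$ is invariant under the elements of $\Aut(W)$ that fix $e$ pointwise, and that $Z$ is invariant under $\Aut(H)$. Then
\[
\E[XZ\mid\cI]=\E[X\mid\cI]\,\E[Z\mid\cI].
\]
\end{lemma}

\begin{proof}
By homogeneity, $X$ can be transported to a variable $X_{e'}$ for every tuple $e'$ in $W$ isomorphic to $e$. All pairs $(e',e'')$ of such tuples lying in disjoint branches are isomorphic. So $\E[X_{e'}X_{e''}]$ takes a single value $\rho$ on these pairs.

Choose $e_1,e_2,\dots$ in pairwise disjoint branches, all contained in a branch $H_1\subsetneq H$. Let $S_n$ be the average of $X_{e_1},\dots,X_{e_n}$. Then
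\[
\E[(S_n-S_{n'})^2]=(\E[X^2]-\rho)\,|1/n-1/n'|,
\]
so $S_n$ converges in $L^2$ to some $S$. Two such sequences located in disjoint branches have the same limit, since their averages are at squared distance $2(\E[X^2]-\rho)/n$. For $g\in\Aut(W)$, some branch inside $W$ is disjoint from both $H_1$ and $gH_1$. Hence $S$ is invariant under $g$. It follows that $S$ is $\cI$-measurable and equals $\E[X\mid\cI]$.

Finally, an automorphism of $H$ sends $e$ to $e_i$. So for $I\in\cI$ we have $\E[XZ\1_I]=\E[S_nZ\1_I]$, which tends to $\E[SZ\1_I]$.
\end{proof}

Call \emph{reference clades} the sets $D'(o,o')$ and $H'(o,o')$, for distinct $o,o'\in O$. Each of them contains an element of $O$. The \emph{mark} $U_x$ of a leaf $x\in W$ is the sequence of indicators of the reference clades that contain $x$. Equivalently, it records the shapes in $T'$ of all triples $(x,o,o')$.

By Lemma \ref{lem:indep}, applied to small branches around one leaf at a time, the marks are i.i.d.\ given $\cI$. Let $m$ be their conditional law, and enumerate its atoms $u_1,u_2,\dots$ in an $\cI$-measurable way. The sets $\{x\in W: U_x=u_i\}$ are called \emph{cells}. Almost surely, each cell meets every branch inside $W$, and two leaves with the same mark lie in a cell. No reference clade cuts a cell.

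For distinct $x,y$ in a cell, call $o\in O$ a \emph{witness} of the pair if $xy\pa o$ fails. The pair is \emph{tight} if it has no witness. The next lemma shows that the reference set can be enlarged without changing these notions.

\begin{lemma}\label{lem:stable}
The following holds almost surely, for every branch $H\subset W$ and all distinct $x,y\in H$ with $U_x=U_y$. For all distinct $z,z'\in M\setminus H$, the triples $(x,z,z')$ and $(y,z,z')$ have the same shape in $T'$. If the pair is tight, then moreover $xy\pa z$ for all $z\in M\setminus H$.
\end{lemma}

\begin{proof}
Let $E_H$ be the event that the first conclusion holds for $x$, $y$ and $H$. Let $G_H$ be the event that $E_H$ holds and that $xy\pa z$ for all $z\notin H$. Then $E_H\subset E_W$ and $G_H\subset G_W$. Write $H=H(x,z)$ and $W=H(x,z')$. The triples $(x,y,z)$ and $(x,y,z')$ are isomorphic in $M$, so an automorphism of $M$ fixes $x$ and $y$ and maps $H$ onto $W$. Therefore $\P(E_H)=\P(E_W)$ and $\P(G_H)=\P(G_W)$, and both inclusions are a.s.\ equalities.
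\end{proof}

We now show that there are only three kinds of cells.

\begin{lemma}\label{lem:cells}
Almost surely, each cell $C$ is of one of the following kinds.
\begin{enumerate}[i)]
\item \emph{Copy.} All pairs are tight, and $xy|z$ implies $xy\pa z$ for $x,y,z\in C$.
\item \emph{Broom.} All pairs have the same nonempty set of witnesses, and $(x,y,o)$ is unresolved in $T'$ for every pair and every witness $o$.
\item \emph{Comb.} All pairs have the same nonempty set of witnesses. There is a linear order $\prec$ on $C$, without endpoints, such that $xo\pa y$ for all $x\prec y$ and every witness $o$. If $x,y,z\in C$ and $xy|z$, then $x\prec z$ if and only if $y\prec z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a principle that will be used twice. Let $R(x,y)$ be a symmetric property of pairs, defined in terms of $T'_{|O\cup\{x,y\}}$ in the same way for all pairs. Suppose that a.s.
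\begin{equation}\label{eq:mono}
x,y,z\in C,\quad xy|z,\quad R(x,z)\quad\Longrightarrow\quad R(x,y).
\end{equation}
We claim that $R$ then holds for all pairs in $C$ or for none. Let $C$ be the cell of $u_i$. By Lemma \ref{lem:indep}, and because all pairs of leaves are isomorphic, the two events $\{x,y,z\in C,\ R(x,z)\}$ and $\{x,y,z\in C,\ R(x,y)\}$ have the same conditional probability
\[
m(\{u_i\})\,\P(x,y\in C,\ R(x,y)\mid\cI).
\]
So \eqref{eq:mono} is a.s.\ an equivalence. Given finitely many elements of $C$, choose $z\in C$ outside a branch that contains them. For any two of them, $R(x,y)$, $R(x,z)$ and $R(y,z)$ are equivalent, which proves the claim.

First let $R$ be tightness. Suppose that $xy|z$ and that $(x,z)$ is tight. For $o\in O$ we have $xz\pa o$. Lemma \ref{lem:stable}, with $H=H(x,z)$, gives $yz\pa o$, and hence $xy\pa o$. So either all pairs in $C$ are tight or none is. In the first case, Lemma \ref{lem:stable} gives i).

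Suppose now that no pair is tight. Let $o$ be a witness of $(x,y)$ and let $o'$ be a witness of $(x',y')$. If $xy\pa o'$, then $D'(x,y)$ contains $o$ but not $o'$, so $x\in H'(o,o')$. This reference clade then contains all of $C$, so $x'y'\pa o'$, a contradiction. Thus all pairs have the same witnesses.

Moreover, the shape of $(x,y,o)$ does not depend on the witness $o$. Otherwise, after possibly exchanging $x$ and $y$, one witness $o$ lies in $H'(x,y)$ and another witness $o'$ lies in $D'(x,y)\setminus H'(x,y)$. Then $H'(o,o')=H'(x,y)$ would cut $C$.

Now let $R(x,y)$ say that $(x,y,o)$ is unresolved in $T'$ for some $o\in O$. Suppose that $xy|z$ and that $(x,z,o)$ is unresolved. By Lemma \ref{lem:stable}, so is $(y,z,o)$. Hence $D'(x,o)=D'(z,o)=D'(y,o)$. Since $o$ is a witness of $(x,y)$, the triple $(x,y,o)$ is unresolved. So \eqref{eq:mono} holds again.

If $R$ holds for all pairs, we have ii). If it holds for none, then for a witness $o$ the nested nodes $D'(x,o)$, $x\in C$, are distinct, and we order $C$ by their inclusion. The last assertion of iii) follows from Lemma \ref{lem:stable} applied to $(x,z,o)$ and $(y,z,o)$. Finally, the events that $x$ is the least element of $C$ are disjoint for $x\in W$ and have equal probabilities, so they are null. The same holds for the greatest element.
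\end{proof}

It remains to locate the cells with respect to each other. For a comb cell $C$, let $B$ be the set of leaves of $W$ that belong to some reference clade which avoids $C$ and contains a witness. We call $B$ the \emph{base} of $C$. The kind of a cell and its set of witnesses do not depend on the labelling of $W$, so they are $\cI$-measurable. Given $\cI$, membership in $B$ is therefore a function of the mark.

\begin{lemma}\label{lem:rebuild}
Almost surely, the following sets are clades of $T'_{|W}$:
\begin{enumerate}[a)]
\item the traces on $W$ of the reference clades;
\item the copy cells $C$, and the clades of $T'_{|C}$;
\item for each comb cell $C$ with base $B$, the sets $B\cup I$, where $I$ is an initial segment of $C$.
\end{enumerate}
Whenever $x,y,z\in W$ and $xy\pa z$, one of these sets contains $x$ and $y$ but not $z$.
\end{lemma}

\begin{proof}
Let $C$ be a cell and $w\in W\setminus C$. Some reference clade $K$ separates $w$ from $C$, so one of the following holds.
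\begin{itemize}
\item[$(\alpha)$] $K$ contains $C$ but not $w$. Then $xy\pa w$ for all distinct $x,y\in C$.
\item[$(\beta)$] $K$ contains $w$ and avoids $C$. Then for $o\in K\cap O$ and distinct $x,y\in C$, the triples $(x,y,w)$ and $(x,y,o)$ have the same shape in $T'$.
\end{itemize}
In particular a copy cell is a clade, which gives b). For a comb cell and $x\prec y$, we get $xw\pa y$ if $w\in B$, and $xy\pa w$ if $w\notin B\cup C$. Hence
\begin{equation}\label{eq:comb}
H'(x,y)\cap W=B\cup\{z\in C: z\prec y\},\qquad D'(x,y)\cap W=B\cup\{z\in C: z\preceq y\}.
\end{equation}
Since the order has no endpoints, intersections and increasing unions of these sets give c).

Now let $xy\pa z$, and assume that no reference clade contains $x$ and $y$ but not $z$.

Suppose first that $x$ and $y$ lie in the same cell $C$. If it is a copy cell, a set of type b) separates them from $z$. If it is a comb cell, so does $D'(x,y)\cap W$, by \eqref{eq:comb}. We check that $C$ cannot be a broom cell. All triples in a broom cell are unresolved, so $z\notin C$. Case $(\alpha)$ is excluded by assumption, so $(\beta)$ holds with $w=z$, for some $K$ and $o'\in K\cap O$, and $xy\pa o'$. For a witness $o$, the reference clade $H'(o,o')$ contains $x$ and $y$. It is disjoint from $K$, since it does not contain $o'$ and $K$ does not contain $x$. So it does not contain $z$, a contradiction.

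Suppose next that $U_x\neq U_y$. After possibly exchanging $x$ and $y$, a reference clade contains $x$ but not $y$. Hence there is $o\in O\cap H'(x,y)$. We claim that $U_y=U_z$.
\begin{itemize}
\item If a reference clade contains $y$ but not $z$, it does not contain $x$ by assumption. So there is $o'\in O\cap H'(y,x)$, and $D'(o,o')=D'(x,y)$.
\item If a reference clade contains $z$ but not $y$, there is $o'\in O\cap H'(z,y)$, and $H'(o,o')=H'(y,z)$.
\end{itemize}
In both cases a reference clade contains $x$ and $y$ but not $z$, which is excluded. So $y$ and $z$ lie in the same cell. Since $yo\pa z$, it is a comb cell and $y\prec z$. By \eqref{eq:comb}, the set $H'(y,z)\cap W$ is of type c), and it contains $x$ and $y$ but not $z$.
\end{proof}

We can now conclude. Let $v$ be a node of $W$, and recall that each of its children meets every cell. If the $i$-th cell is a copy cell, choose one of its elements in each child of $v$. By Lemma \ref{lem:cells} i), the tree that $T'$ induces on the children does not depend on this choice. Call it $Y^i_v$. The restriction of $T'$ to the cell is then obtained from $M$ by resolving each node $v$ according to $Y_v^i$. If the $i$-th cell is a comb cell, Lemma \ref{lem:cells} iii) shows similarly that $\prec$ induces a linear order $Y^i_v$ on the children of $v$, and that these orders determine $\prec$.

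Given $\cI$, the variables $U_x$ and $Y_v=(Y^i_v)_i$ are all independent. To see this, take a finite product of bounded functions of these variables, where each $Y_v$ is restricted to finitely many children. We factor out the leaves one by one, and then the nodes, always taking a minimal remaining node. At each step, some branch $H\subset W$ contains the chosen leaf or node and none of the remaining ones. The remaining factors are invariant under $\Aut(H)$, which preserves each child of each remaining node. So Lemma \ref{lem:indep} applies, with $e$ the chosen leaf, or a tuple of leaves representing the relevant children of the chosen node. All such $k$-tuples are isomorphic. Hence the $Y_v$ have a common conditional law $\lambda$, which is exchangeable.

Let $\cH$ consist of $\emptyset$ and of the sets of marks that define the reference clades, the copy cells, and the sets $B$ and $B\cup C$ for the comb cells. As classes, take the atoms of $m$ corresponding to copy cells and comb cells. The leaves of $W$ carry an infinite i.i.d.\ sample from $m$. So Lemma \ref{lem:rebuild} and \eqref{eq:comb} show that \textbf{(P1)} and \textbf{(P2)} hold up to $m$-null sets. Pulling these sets back by a map from $[0,1]$ that sends Lebesgue measure to $m$, we obtain a paintbox. By Lemma \ref{lem:rebuild}, the conditional laws of $T'_{|A}$ given $\cI$, for finite $A\subset W$, form the kernel $F$ of this paintbox. Every finite tree embeds in $W$, so $P=\E[F]$.

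Let $t_1,\dots,t_k$ be finite trees, and let $\tilde t$ be a tree in which they are carried by disjoint clades $A_1,\dots,A_k$. By Proposition \ref{prop:paint},
\begin{equation}\label{eq:moments}
\E\Big[\prod_{j=1}^kF(t_j,t_j')\Big]=P\big(\tilde t,\{t':\ t'_{|A_j}=t_j'\text{ for all }j\}\big).
\end{equation}
If $P$ is dissociated, this shows that every entry of $F$ has variance zero, so $P$ is a paintbox kernel. Thus $\cE$ is the set of dissociated kernels, which is closed. In general, \eqref{eq:moments} and the Stone--Weierstrass theorem show that $P$ determines the mixing measure $\varrho$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

We first describe the paintbox kernels that are close to the identity. Given a paintbox, let $s$ be the largest mass of a copy class. Let $\lambda_1$ be the law of the tree $Y^i$ of one class attaining this mass, and let $r$ be the probability under $\lambda_1$ that a given triple is resolved. We set $s=r=0$ if there is no copy class, and $r=0$ if $b=2$. The term $\tL_{\lambda_1}$ below is zero in both cases.

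\begin{lemma}\label{lem:small}
Let $\varepsilon=1-s+r$. Then $\varepsilon/8\leq p(F)\leq12\varepsilon$. Moreover, for distinct $t,t'\in\T_n$,
\begin{equation}\label{eq:expansion}
F(t,t')=(1-s)\,\tE(t,t')+\tL_{\lambda_1}(t,t')+O(\varepsilon^2),
\end{equation}
with a constant depending only on $n$. In particular $F(t,t')=O(p(F))$, and $p(F)=0$ only for $F=\id$.
\end{lemma}

\begin{proof}
The upper bound and the expansion are trivial if $s=0$. Otherwise, call \emph{defect} a leaf whose mark is outside the chosen class, or a node $v$ of $t$ at which $Y_v^i$ is not a star on the children of $v$. Defects occur independently, and their probabilities add up to at most $n(1-s)+\binom n3r$. Without defects, the output is $t$. If the only defect is a leaf $x$, the output is $e_xt$. If it is a node, the output is the corresponding resolution. This proves \eqref{eq:expansion} and the upper bound on $p(F)$.

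For the lower bound, take the input $xy|z$. Given that the three marks are not in a single class, the output depends only on the marks and on at most one fair coin. It is then exchangeable, and equals the input with probability at most $1/3$. If the marks are in a single comb class, the input is kept with probability $1/2$. So the triple changes with probability at least
\[
\frac12\Big(1-\sum_{\text{copy}}s_i^3\Big)\geq\frac{1-s}2 .
\]
For $b=\infty$, an unresolved triple changes with probability at least $s^3r$. Considering separately $s\geq1/2$ and $s<1/2$ gives $p(F)\geq\varepsilon/8$.
\end{proof}

Now fix a consistent tree process with rates $q$. The next lemma separates the global jumps from the others.

\begin{lemma}\label{lem:global}
There are a unique $c\geq0$, a unique measure $\nu$ on $\cE\setminus\{\id\}$ with $\int p\,d\nu<\infty$, and a unique exchangeable measure $\kappa$ on the trees on $\N$ other than the star, with $\kappa(\tau_{|3}\text{ is resolved})<\infty$, such that \eqref{eq:rates} holds. For $b=2$, this is to be read with $\kappa=0$.
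\end{lemma}

\begin{proof}
By Lemma \ref{lem:proj} and Theorem \ref{thm:kernel}, we have $P_h=\int\varrho_h(dF)F$. The measures $h^{-1}p(F)\varrho_h(dF)$ have total masses $h^{-1}p(P_h)$, which converge to a finite limit as $h\to0$. Since $\cE$ is compact, these measures converge weakly along a subsequence to a finite measure $\chi$. Define $\nu=\chi/p$ on $\cE\setminus\{\id\}$. If $\theta>0$ and $\chi(p=\theta)=0$, then along this subsequence, for $t'\neq t$,
\begin{equation}\label{eq:rest}
q(t,t')-\int_{p>\theta}\nu(dF)F(t,t')=\lim_{h\to0}\frac1h\int_{p\leq\theta}\varrho_h(dF)F(t,t').
\end{equation}
As $\theta\to0$, the left side converges to a consistent family of nonnegative rates $q^0=q-\int F\,d\nu$.

For any family $f$ of off-diagonal entries, let $c(f)$ be half the sum of the entries out of a resolved triple. For $b=\infty$ and a tree $\tau\in\T_k$ other than the star $*_k$, put
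\[
\kappa_f(\tau):=f(*_k,\tau)-c(f)\,\tE(*_k,\tau).
\]
These quantities are linear in $f$, and they are all that is needed to define $\tL_{\kappa_f}$. Under $\tE$ a resolved triple changes at rate $2$, and under a resolution it does not change. So \eqref{eq:expansion} gives $c(F)=1-s+O(p(F)^2)$ and $\kappa_F(\tau)=\lambda_1(\tau)+O(p(F)^2)$. Therefore, entry by entry,
\[
F=c(F)\,\tE+\tL_{\kappa_F}+O(p(F)^2),\qquad\kappa_F\geq-O(p(F)^2).
\]
Integrating over $\{p\leq\theta\}$, the right side of \eqref{eq:rest} satisfies these two relations with an error $O(\theta)$. Hence
\[
q^0=c(q^0)\,\tE+\tL_{\kappa_{q^0}},\qquad\kappa_{q^0}\geq0 .
\]
The numbers $\kappa_{q^0}(\tau)$ are exchangeable and additive under restriction, because $q^0$ and $\tE$ are consistent. Cylinder sets are compact and open, so by Carath\'eodory's theorem these numbers define a measure $\kappa$ as required.

For uniqueness, let $t,t_1,\dots,t_k$ be carried by disjoint clades of a tree $\tilde t$, and let $t'\neq t$. An erosion or a resolution that modifies $t$ leaves the $t_j$ unchanged. So the rate at which these subtrees become $t',t_1',\dots,t'_k$ is the integral of $\prod_jF(t_j,t'_j)$ against the finite measure
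\[
F(t,t')\,\nu(dF)+(c\,\tE+\tL_\kappa)(t,t')\,\delta_{\id}(dF).
\]
By the Stone--Weierstrass theorem, $q$ determines these measures. Hence it determines $\nu$ and $c\,\tE+\tL_\kappa$, from which $c$ and $\kappa$ are recovered as above.
\end{proof}

This settles the case $b=2$. For $b=\infty$ it remains to decompose $\kappa$, which we do by the shift argument of \cite{BDLS}. We use the ergodic decomposition of exchangeable arrays \cite[Chapter 7]{Kal}, in the following form. Under a finite exchangeable measure on $\T_\N$, the frequencies of the finite subtrees of $\tau$ converge almost everywhere. They define a law $\Pi(\tau)\in\cE_0$, and the conditional law of $\tau$ given $\Pi(\tau)$ is $\Pi(\tau)$.

\begin{lemma}\label{lem:local}
The measure $\kappa$ has the form \eqref{eq:kappa} for unique $a$, $d$ and $\nu_0$ as in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Let $N_n$ be the set of trees that are not stars on $[n]$, so that $\kappa(N_n)<\infty$. Let $\tau^{(n)}$ be the restriction of $\tau$ to $\{n+1,n+2,\dots\}$, relabelled by $\N$. The measure $\kappa(N_n\cap\{\tau^{(n)}\in\cdot\})$ is finite and exchangeable. So $\Pi(\tau)$, which is not affected by shifts, is defined $\kappa$-almost everywhere. Almost everywhere on $N_n$, either $\tau^{(n)}$ is a star or it contains infinitely many disjoint resolved triples.

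Let $Z$ be the set of trees that are stars outside a finite set, and let $\nu_0$ be the image under $\Pi$ of the restriction of $\kappa$ to $Z^c$. For $\tau_0\in\T_k\setminus\{*_k\}$, exchangeability and monotone convergence give
\begin{align*}
\kappa(\tau_{|k}=\tau_0,\ \tau\notin Z)&=\lim_n\kappa\big(\tau_{|k}=\tau_0,\ \tau^{(k)}\in N_n\big)
=\lim_n\kappa\big(\tau\in N_n,\ \tau^{(n)}_{|k}=\tau_0\big)\\
&=\int\nu_0(d\pi)\,\pi(\tau_{|k}=\tau_0).
\end{align*}
This is the last term of \eqref{eq:kappa}, and the case $k=3$ gives the second condition in \eqref{eq:int}.

We turn to $Z$. For almost every $\tau\in Z$ and every resolved triple $A$ of $\tau$:
\begin{enumerate}[(1)]
\item $\tau$ is a star outside $A$;
\item there is no relation $xj|j'$ with $x\in A$ and $j,j'\notin A$.
\end{enumerate}
Property (1) follows from the dichotomy above. Under (1), a clade containing two leaves outside $A$ contains all of them. So for fixed $x$, the events ``$xj|j'$ for some $j'\notin A$'' are disjoint as $j\notin A$ varies. They have equal measures on the set of finite measure where $A$ is resolved, so they are null. This proves (2).

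Take such a $\tau$ and a resolved triple $A=\{x,y,z\}$ with $xy|z$. Suppose that $xj|z$ for some $j\notin A$. By (2), the clade $H(x,z)$ contains all leaves outside $A$, so it equals $\N\setminus\{z\}$. Applying (1) to the triples $\{j,j',z\}$ shows that $\tau=\eta_z$.

Otherwise $xy|j$ for all $j$, so $\{x,y\}$ is a clade. Applying (1) and (2) to the triples $\{x,y,j\}$ shows that $\tau$ is a star on $\N\setminus\{x,y\}$, and that no relation $xj|j'$ holds with $j,j'$ in this set. If $\N\setminus\{x,y\}$ were a clade, there would be two disjoint resolved triples, one containing $x$ and one containing $y$, contrary to (1). Hence $\tau=\gamma_{xy}$.

By exchangeability, all the $\gamma_{ij}$ have the same mass $a$ and all the $\eta_i$ have the same mass $d$. Finally, a law in $\cE_0$ other than that of the star does not charge $Z$. So in any representation \eqref{eq:kappa}, the constants $a$ and $d$ are these masses, and $\nu_0$ is the image of $\kappa_{|Z^c}$ under $\Pi$.
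\end{proof}

Lemmas \ref{lem:global} and \ref{lem:local} give the existence and uniqueness of the parameters. Conversely the parameters determine the rates, and hence the semigroup.

\section{Poissonian construction}\label{sec:poisson}

Fix parameters satisfying \eqref{eq:int}, and define $\kappa$ by \eqref{eq:kappa}. We need to realize each move as a map on $\T_\N$ that commutes with the restrictions to $[n]$. This is already the case for the erosions $e_x$.

For resolutions, number the children of each node in the order of their least elements. The \emph{index} of a node is the least element $j$ of its second child. Distinct nodes have distinct indices, since a node of index $j$ is the smallest node containing $j$ and a smaller leaf. The nodes of $t_{|n}$ are the traces of the nodes of index at most $n$, and their children are the traces of the first children of those nodes. Let $R_{j,\tau}(t)$ be the tree obtained by resolving the node of index $j$ according to $\tau$, or $t$ itself if there is no such node. Then $R_{j,\tau}(t)_{|n}$ depends only on $t_{|n}$ and $\tau_{|n}$, and it equals $t_{|n}$ if $j>n$.

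For global moves, let $\omega=(\omega_n)$ be a sequence of independent uniform variables. Given $F$ and $t$, build a tree one leaf at a time, using $\omega_n$ to sample from $F(t_{|n},\cdot)$ conditionally on the tree already built on $[n-1]$. By \eqref{eq:cons}, this defines a jointly measurable map $\Phi_{F,\omega}(t)$. Its restriction to $[n]$ has law $F(t_{|n},\cdot)$, and it depends on $t$ only through $t_{|n}$.

Now take three independent Poisson point processes:
\begin{itemize}
\item for each $x\in\N$, times at rate $c$, at which we apply $e_x$;
\item for each $j\in\N$, points $(u,\tau)$ with intensity $du\otimes\kappa$, at which we apply $R_{j,\tau}$;
\item points $(u,F,\omega)$ with intensity $du\otimes\nu(dF)\otimes\P(d\omega)$, at which we apply $\Phi_{F,\omega}$.
\end{itemize}

\begin{proposition}
For every initial tree, these rules define a consistent tree process with rates \eqref{eq:rates}.
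\end{proposition}

\begin{proof}
The points whose map modifies at least one tree of $\T_n$ arrive at rate at most
\[
cn+n\binom n3\kappa(\tau_{|3}\text{ is resolved})+\sum_{t\in\T_n}\int\nu(dF)\,(1-F(t,t)).
\]
This is finite by \eqref{eq:int} and Lemma \ref{lem:small}. Composing these maps in chronological order defines a Markov chain $T^n$ on $\T_n$, with rates \eqref{eq:rates}. The maps commute with restriction, so $T^n_{|n-1}=T^{n-1}$. The chains are therefore the restrictions of a c\`adl\`ag process on $\T_\N$.

It remains to check that the rates are consistent. For paintbox kernels this is Proposition \ref{prop:paint}. The erosion of $x$ acts on a sample as the same erosion if $x$ belongs to the sample, and has no effect otherwise. A resolution acts on a sample through its restriction to the children that meet the sample, and $\kappa$ is exchangeable. Lemma \ref{lem:proj} concludes the proof.
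\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Unrooted trees -- Rigidity}\label{sec:unrooted}

A \emph{cladogram} on a finite set $A$ is an unrooted tree with leaves labelled by $A$ and internal vertices of degree three. This is the state space of the Aldous chain \cite{Al00}. Restrictions, consistent kernels and consistent rates are defined as before. Erosion and the paintbox classes all make use of the root, and we now show that none of them survives when the root is forgotten.

\begin{theorem}\label{thm:unrooted}
Let $\bar q$ be a consistent family of rates on cladograms. Then there are a constant $\beta\geq0$ and an exchangeable, sampling consistent family of probability measures $(\mu_A)$ on cladograms such that
\[
\bar q(t,t')=\beta\,\mu_A(t')
\]
for all distinct cladograms $t,t'$ on $A$. Similarly, every consistent kernel on cladograms is a convex combination of the identity and of a kernel that ignores its input.
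\end{theorem}

Conversely, such rates are clearly consistent. In particular, no consistent dynamics on cladograms, other than the constant one, moves only by regrafting one subtree at a time, whatever the choice of rates.

\begin{proof}
A cladogram on $A\cup\{0\}$ is a rooted binary tree on $A$, with the leaf $0$ as root. So $\bar q$ induces consistent rates on rooted binary trees, which have the form $c\,\tE+\int F\,d\nu$ by Theorem \ref{thm:main}. Consider the two rooted trees
\[
t_1=((1,2),(3,4))\qquad\text{and}\qquad t_2=(((1,2),3),4).
\]
Both give the cladogram $12|34$ when the leaf $0$ is deleted. By consistency of $\bar q$, this cladogram changes at the same rate from $t_1$ and from $t_2$.

Erosion never changes it from $t_1$. From $t_2$, it changes it exactly when leaf $1$ or leaf $2$ is eroded. For a paintbox kernel $F$, let $\Delta(F)$ be the probability that the cladogram changes from $t_2$, minus the same probability from $t_1$. Then
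\begin{equation}\label{eq:balance}
2c+\int\nu(dF)\,\Delta(F)=0 .
\end{equation}
We compute $\Delta(F)$ according to the positions of the four marks.

\emph{No class contains three marks.} The output can then depend on the input only through the order of two leaves in a comb class, which is given by a fair coin. If two classes contain two marks each, these two pairs form the output cladogram, whatever the coins. Otherwise at most one coin is used. So this case contributes nothing to $\Delta(F)$.

\emph{A copy class of mass $s$ contains at least three marks.} If it contains all four, nothing changes. If exactly one leaf is outside the class, the effect is that of eroding this leaf. The contribution is $2s^3(1-s)$.

\emph{A comb class of mass $s$ contains all four marks.} The output separates the first two leaves of the order from the last two. It never differs from $12|34$ for the input $t_1$, and it differs with probability $1/2$ for the input $t_2$. The contribution is $s^4/2$.

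\emph{A comb class of mass $s$ contains exactly three marks.} Let the three leaves have shape $xy|z$, and let $w$ be the fourth leaf, which is attached at one end of the comb. The output is $xy|zw$ with probability $1/2$, and it is each of the other two cladograms with probability $1/4$. For $w=1,2,3,4$, the probabilities of a change are thus $\frac12,\frac12,\frac12,\frac12$ from $t_1$, and $\frac34,\frac34,\frac12,\frac12$ from $t_2$. The contribution is $s^3(1-s)/2$.

Summing over the classes, we obtain
\[
\Delta(F)=2\sum_{\text{copy}}s_i^3(1-s_i)+\frac12\sum_{\text{comb}}s_i^3\ \geq\ 0 .
\]
By \eqref{eq:balance}, $c=0$ and $\Delta=0$ $\nu$-almost everywhere. For $b=2$, a copy class of mass one gives the identity. So $\nu$ is carried by kernels of paintboxes without classes. Such a kernel ignores its input and has an exchangeable output, so $p(F)=2$. By \eqref{eq:int}, $\beta:=\nu(\cE)$ is finite. If $\beta>0$, averaging the output law against $\nu/\beta$ and deleting the leaf $0$ gives the measures $\mu_A$.

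For a consistent kernel, Theorem \ref{thm:kernel} gives $\int\Delta\,d\varrho=0$ in place of \eqref{eq:balance}, and the same conclusion follows.
\end{proof}

\end{document}
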